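\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\mathcal{H}^{n-1}}
\newcommand{\MM}{\widetilde{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title{The conditional maximal function of a gradient field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \textbf{Abstract.} We answer, in every dimension, Luiro's questions on the maximal operator $\MM$ which uses a ball $B\ni x$ only if $\int_BF(y)\cdot(y-x)\,dy=0$. It does not map gradient fields in the Hardy space $H^1$ into $L^1$, but it does so once $x$ is kept in a smaller concentric ball. The positive result rests on a covering theorem for spheres.}

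\section{Introduction}
For $f\in L^1_{loc}(\rn)$, let
\begin{equation*}
Mf(x)=\sup_{B\ni x}\fint_B|f(y)|\,dy
\end{equation*}
be the non-centered Hardy--Littlewood maximal function, and let $M_cf$ be the centered one. Kinnunen \cite{Ki} showed that the maximal operator is bounded on $W^{1,p}(\rn)$ for $p>1$. Haj\l asz and Onninen \cite{HO} asked for the endpoint estimate
\begin{equation}\label{endpoint}
\norm{DMf}_1\leq C_n\norm{Df}_1 .
\end{equation}
On the line it was proved for $M$ by Tanaka \cite{Ta} and for $M_c$ by Kurka \cite{Ku}. In higher dimensions, Luiro \cite{Lu} proved it for radial functions, and Weigt for characteristic functions \cite{W1} and for cubes in place of balls \cite{W2}. Recently the estimate for $M_c$ was obtained in the plane in \cite{OA} and in all dimensions by Long \cite{Lo}.

Luiro's argument starts from a first order condition. If $B$ is a maximizing ball at $x$, then dilating $B$ about $x$ cannot increase the average. Hence the field $F=D|f|$ satisfies
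\begin{equation}\label{cond}
\int_BF(y)\cdot(y-x)\,dy=0 .
\end{equation}
We call $B$ \textit{admissible} for $x$ if (\ref{cond}) holds. Since $DMf(x)$ is the average of $F$ over a maximizing ball, Luiro introduced for gradient fields $F$ the conditional maximal operator
\begin{equation*}
\MM F(x)=\sup\bigg\{\bigg|\fint_BF\bigg|\,:\,x\in B,\ B\text{ is admissible for }x\bigg\},
\end{equation*}
where $\sup\emptyset=0$. He asked \cite[Section 1]{Lu} whether $\MM$ has better integrability properties than $M$, whether it is bounded on the Hardy space $H^1$, and whether it is bounded on $L^1$. The last property would imply (\ref{endpoint}). As far as we know, these questions have remained open even for $n=1$.

The purpose of this paper is to answer them. The answers depend on the position of $x$ in the ball, so for $0\leq\theta<1$ we let $\MM_\theta F(x)$ be the same supremum over the admissible balls $B(z,r)$ with $|x-z|\leq\theta r$. Thus $\MM F=\sup_{\theta<1}\MM_\theta F$.

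Our main result (Theorem \ref{main}) says that for all $n\geq1$, all $\theta<1$ and all gradient fields $F$,
\begin{equation}\label{mainest}
\norm{\MM_\theta F}_1\leq\frac{C_n}{1-\theta}\norm{F}_{H^1},
\end{equation}
and that the best constant grows at least like $\log\frac1{1-\theta}$ as $\theta\to1$. In particular, $\MM$ does not map gradient fields in $H^1$ into $L^1$. Estimate (\ref{mainest}) is entirely due to the condition (\ref{cond}). Without it, even the centered signed maximal function of the gradient of one non-negative bump decays only like $|x|^{-n}$. For smooth averaging kernels this obstruction is absent; see \cite{PPSS} for maximal operators of that kind on Hardy--Sobolev spaces.

If only the size of $F$ is known, condition (\ref{cond}) gives nothing. Already $\MM_0F$ can fail to be locally integrable in every Orlicz class essentially larger than $L\log L$ (Theorem \ref{orlicz}). So (\ref{endpoint}) cannot be proved through $\MM$, and the estimate of \cite{Ku,OA,Lo} for $M_c$ becomes false if maximizing radii are replaced by arbitrary critical ones. On the other hand, for $n=1$ the operator is bounded on $L^1$ when $x$ is required to be an endpoint of the interval (Theorem \ref{line}).

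Let us describe the proof of (\ref{mainest}). The difficult atoms of $F$ are the small ones which are cut by the sphere $\partial B$. Condition (\ref{cond}) allows us to cancel their contribution near one point of $\partial B$, which we are free to choose. This device is taken from \cite{OA,Lo}. There it is combined with a concentration estimate for spheres centered at $x$, valid outside a small set of points $x$. Here the center is free, and a sphere through two given atoms is available at every $x$. We prove instead a covering theorem with no exceptional set (Theorem \ref{cover}): \textit{from each member of a separated family of spheres one can remove a single small cap so that what remains has bounded overlap}, however many scales are present. Its proof uses uncrossing, a standard technique for submodular functions (see \cite{Lov}).

\subsection*{Question}
We do not prove (\ref{endpoint}) for $M$ when $n\geq2$, and our bounds do not determine the exact growth of the constant in (\ref{mainest}). If $DMf(x)\neq0$, then a maximizing ball $B(z,r)$ satisfies two further conditions \cite[Lemma 2.2]{Lu}: $x\in\partial B$, and $\int_BF$ is parallel to $z-x$. Is the conditional operator bounded on $L^1$ when these are added to (\ref{cond})? Theorem \ref{line} gives a positive answer for $n=1$ only.

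\section{Preliminaries and general results}
The letters $c$ and $C$ denote positive constants depending only on $n$. The volume of the unit ball of $\rn$ is $\omega_n$, with $\omega_0=1$, and $\nu$ is the outer unit normal of a ball. A sphere $S$ has center $z_S$ and radius $r_S$. A dyadic cube $Q$ has side length $\ell(Q)$.

A \textit{gradient field} is a field $F=Df$ with $f\in W^{1,1}_{loc}(\rn)$. The function $\MM_\theta F$ is Borel, because the supremum over a compact range of radii is upper semicontinuous.

An \textit{atom} is a field $a:\rn\to\rn$ supported in a closed ball $D$, with $|a|\leq|D|^{-1}$ and $\int a=0$. We let $\norm{F}_{H^1}$ be the infimum of $\sum\lambda_k$ over all representations $F=\sum\lambda_ka_k$ with $\lambda_k\geq0$ and atoms $a_k$. This is equivalent to the usual Hardy space norm \cite[Chapter III]{St}.

\begin{lemma}\label{basic}
Let $F=Df$ and $B=B(z,r)$.
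\begin{enumerate}
\item If $f$ is Lipschitz, then $\int_BF=\int_{\partial B}f\nu\,d\ha$ and
\begin{equation*}
\int_BF(y)\cdot(y-x)\,dy=\int_{\partial B}f(y)\,\nu\cdot(y-x)\,d\ha(y)-n\int_Bf .
\end{equation*}
\item If $B$ is admissible for $x$ and $|x-z|\leq\theta r$, then for every $p\in\partial B$ there is a matrix $T$ such that
\begin{equation*}
\bigg|\int_BF\bigg|=\int_BF(y)\cdot T(y-p)\,dy\quad\text{and}\quad\norm{T}\leq\frac{4}{(1-\theta)r}.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (1) is the divergence theorem. For (2), choose a unit vector $v$ with $|\int_BF|=v\cdot\int_BF$. Let $u=(p-z)/r$, so that $u\cdot(p-x)\geq(1-\theta)r$. Put
\begin{equation*}
t=\frac{v\cdot u}{u\cdot(p-x)},\qquad w=v-t(p-x),\qquad R=\frac{wu^T-uw^T}{r}.
\end{equation*}
Then $w\perp u$, $R(p-z)=w$ and $\norm{R}=|w|/r\leq3/((1-\theta)r)$. The field $R(y-z)$ is divergence free and tangent to $\partial B$. Hence $\int_BF\cdot R(y-z)\,dy=0$, first for smooth $f$ and then by approximation. By this and (\ref{cond}), we may replace $v$ in $\int_BF\cdot v$ by $v-t(y-x)-R(y-z)$. This affine field vanishes at $p$, so it equals $T(y-p)$ with $T=-tI-R$.
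\end{proof}

The next theorem is the geometric core of the paper. Some removal is necessary in it, since all the spheres may pass through one point.

\begin{theorem}\label{cover}
There are $K=K(n)$ and $\eps_0=\eps_0(n)>0$ with the following property. Let $0<\eps\leq\eps_0$, and let $\mathcal S$ be a finite family of spheres in $\rn$ such that any two distinct members with $r_S\leq r_{S'}$ satisfy
\begin{equation}\label{sep}
r_{S'}\geq\eps^{-6}r_S\quad\text{or}\quad\operatorname{dist}(S,S')>r_S .
\end{equation}
Then there are points $p_S\in S$ such that every closed ball of radius $\ell>0$ meets at most $K$ of the sets
\begin{equation*}
S^*=S\setminus B(p_S,\eps r_S),\qquad S\in\mathcal S,\quad \eps^4r_S\geq\ell .
\end{equation*}
\end{theorem}
\begin{proof}
Let $K=30e^{2n}$ and $\Lambda=\eps^{-5}$. Throughout, $\eps_0$ is small in terms of $n$. For a positive semidefinite $n\times n$ matrix $\Sigma$, define
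\begin{equation*}
g(\Sigma)=\det(I+\Lambda\Sigma)^{-1/\log\Lambda}\in(0,1].
\end{equation*}
This function is decreasing in $\Sigma$, and it is $\Lambda$-Lipschitz in the trace norm. For positive semidefinite $\Sigma,Y,Y'$ it satisfies
\begin{equation}\label{submod}
g(\Sigma+Y+Y')\,g(\Sigma)\geq g(\Sigma+Y)\,g(\Sigma+Y').
\end{equation}
Indeed, for positive definite $N$ the quantity
\begin{equation*}
\log\det(N+\Lambda Y')-\log\det N=\int_0^\Lambda\operatorname{tr}\big((N+tY')^{-1}Y'\big)\,dt
\end{equation*}
decreases when $N$ increases.

For a family $\A$ of spheres, write
\begin{equation*}
\nu_S(y)=\frac{y-z_S}{|y-z_S|},\qquad\Sigma_y(\A)=\sum_{S\in\A}\nu_S(y)\nu_S(y)^T .
\end{equation*}
We choose the points $p_S$ one at a time, in order of non-increasing radius. A family $\A$ of spheres already treated is called \textit{incident} to the ball $D=\bar B(y,\ell)$ if $\eps^4r_S\geq\ell$ and $S^*\cap D\neq\emptyset$ for all $S\in\A$. We maintain the inequality
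\begin{equation}\label{inv}
\frac{\#\A}{K}+g(\Sigma_y(\A))\leq1\quad\text{whenever }\A\text{ is incident to }\bar B(y,\ell).
\end{equation}
It holds for the empty family, and it implies $\#\A\leq K$, which is the assertion.

Let $S$ be the next sphere. We may assume that $z_S=0$ and $r_S=1$. Call a ball $D=\bar B(y,\ell)$ \textit{bad} if $\ell\leq\eps^4$, $D$ meets $S$, and some family $\A$ of earlier spheres, incident to $D$, satisfies
\begin{equation*}
\frac{\#\A+1}{K}+g(\Sigma_y(\A\cup\{S\}))>1 .
\end{equation*}
We claim that the centers of any two bad balls are at distance less than $\eps/2$. Granting this, we take $p_S\in S\cap D$ for some bad ball $D$, or any $p_S\in S$ if there is no bad ball. Then all bad balls lie in $B(p_S,\eps)$ and miss $S^*$. Hence (\ref{inv}) is preserved.

Suppose that the claim fails. Let $D_1,D_2$ be bad balls with families $\A_1,\A_2$ and centers $y_1,y_2$, where $|y_1-y_2|\geq\eps/2$. Both balls lie in $\bar B(0,2)$. By (\ref{sep}), every $S'\in\A_1\cup\A_2$ has $r_{S'}\geq\eps^{-6}$, and therefore $|z_{S'}|\geq r_{S'}/2$. So $\A_1\cup\A_2$ and $\A_1\cap\A_2$ are incident to $\bar B(0,2)$. In particular they have at most $K$ members. Put $u_i=y_i/|y_i|$ and
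\begin{equation*}
\Sigma_\cup=\Sigma_0(\A_1\cup\A_2),\qquad\Sigma_\cap=\Sigma_0(\A_1\cap\A_2),\qquad\Sigma_i=\Sigma_0(\A_i)+u_iu_i^T .
\end{equation*}
For $S'\in\A_i$ we have $|\nu_{S'}(y_i)-\nu_{S'}(0)|\leq8\eps^6$. Thus $g(\Sigma_i)$ differs from $g(\Sigma_{y_i}(\A_i\cup\{S\}))$ by at most $16K\eps^6\Lambda\leq1/K$, and badness gives $g(\Sigma_i)>1-(\#\A_i+2)/K$. Adding these two inequalities and using (\ref{inv}) for the union and the intersection, we get
\begin{equation}\label{upper}
g(\Sigma_\cup)+g(\Sigma_\cap)-g(\Sigma_1)-g(\Sigma_2)<\frac4K .
\end{equation}

We next show that $S$ is transversal to the spheres of $\A_1\cap\A_2$. Let $v=(y_1-y_2)/|y_1-y_2|$. If a sphere with center $w$ and radius $\rho\geq1$ meets both $D_1$ and $D_2$, then
\begin{equation*}
|v\cdot(y_1+y_2-2w)|=\frac{\big||y_1-w|^2-|y_2-w|^2\big|}{|y_1-y_2|}\leq12\rho\eps^3 .
\end{equation*}
For $S'\in\A_1\cap\A_2$ this gives $|v\cdot\nu_{S'}(0)|\leq13\eps^3$. Hence the matrix $N=I+\Lambda\Sigma_\cap$ satisfies $v^TNv\leq1+169K\eps\leq2$. For $S$ itself it gives $|v\cdot(y_1+y_2)|\leq\eps/4$. Since $v\cdot(y_1-y_2)\geq\eps/2$, we find that $|v\cdot u_i|\geq\eps/16$. By the Cauchy--Schwarz inequality, $u_i^TN^{-1}u_i\geq(v\cdot u_i)^2/v^TNv\geq\eps^2/512$. Therefore
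\begin{equation*}
\det(I+\Lambda\Sigma_i)\geq\det(N+\Lambda u_iu_i^T)=(1+\Lambda u_i^TN^{-1}u_i)\det N\geq\Lambda^{1/2}\det N,
\end{equation*}
that is, $g(\Sigma_i)\leq e^{-1/2}g(\Sigma_\cap)$.

Finally, $\Sigma_\cup\leq\Sigma_1+\Sigma_2-\Sigma_\cap$, so (\ref{submod}) yields $g(\Sigma_\cup)g(\Sigma_\cap)\geq g(\Sigma_1)g(\Sigma_2)$. Also $\det N\leq(1+\Lambda K)^n\leq\Lambda^{2n}$, so $g(\Sigma_\cap)\geq e^{-2n}$. Consequently the left side of (\ref{upper}) is at least
\begin{equation*}
\frac{\big(g(\Sigma_\cap)-g(\Sigma_1)\big)\big(g(\Sigma_\cap)-g(\Sigma_2)\big)}{g(\Sigma_\cap)}\geq(1-e^{-1/2})^2e^{-2n}>\frac{e^{-2n}}7>\frac4K .
\end{equation*}
This contradiction proves the claim.
\end{proof}

We use the theorem through a Carleson type estimate. Let $D_k=\bar B(y_k,\ell_k)$ be a sequence of balls, and let $\lambda_k\geq0$ be summable. For a sphere $S$, set
\begin{align*}
\K(S)&=\{k\,:\,\ell_k\leq r_S,\ D_k\cap S\neq\emptyset\},\\
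b(S)&=\inf_{p\in S}\sum_{k\in\K(S)}\lambda_k\frac{|y_k-p|+\ell_k}{r_S}.
\end{align*}
For a dyadic cube $Q$, let $b_Q$ be the supremum of $b(S)$ over the spheres with $\ell(Q)\leq r_S<2\ell(Q)$ whose closed ball meets $Q$.

\begin{proposition}\label{carleson}
It holds that $\sum_Qb_Q\leq C\sum_k\lambda_k$.
\end{proposition}
\begin{proof}
Fix finitely many dyadic cubes $Q$ and, for each of them, a sphere $S_Q$ as in the definition of $b_Q$. It suffices to bound $\sum_Qb(S_Q)$. If $k\in\K(S_Q)$, then $\operatorname{dist}(y_k,Q)\leq6\ell(Q)$. So for a given $k$ this happens for at most $C$ cubes of each side length. For $j\geq1$, let
\begin{equation*}
m_j(S)=\inf_{p\in\rn}\sum\big\{\lambda_k\,:\,k\in\K(S),\ |y_k-p|>2^{1-j}r_S\big\}.
\end{equation*}
We first show that
\begin{equation}\label{mj}
\sum_Qm_j(S_Q)\leq Cj\sum_k\lambda_k .
\end{equation}
Since $m_j$ increases with $j$, we may assume that $\eps=2^{-j}\leq\eps_0$. Sort the cubes by $\log_2\ell(Q)$ modulo $6j+1$ and by their position in the grid modulo $11$. This gives at most $Cj$ classes, and in each class the spheres satisfy (\ref{sep}). Apply Theorem \ref{cover} to each class and test $m_j(S_Q)$ with $p=p_{S_Q}$.

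Suppose that $k$ is counted for $S=S_Q$. If $\ell_k>\eps^4r_S$, then $r_S\in[\ell_k,2^{4j}\ell_k)$, which is possible for at most $Cj$ cubes. Otherwise $D_k$ meets $S^*$, which is possible for at most $K$ cubes in each class. This proves (\ref{mj}).

Now fix a sphere $S$ with $W=\sum_{k\in\K(S)}\lambda_k>0$. The indices below run over $\K(S)$. If $|y_k-y_l|>2^{2-j}r_S$, then for any $p$ one of the two points is at distance more than $2^{1-j}r_S$ from $p$. Hence the sum of $\lambda_k\lambda_l$ over such pairs is at most $2Wm_j(S)$. Since $|y_k-y_l|\leq4r_S$ for all pairs,
\begin{equation*}
\sum_{k,l}\lambda_k\lambda_l|y_k-y_l|\leq16\,Wr_S\sum_{j\geq1}2^{-j}m_j(S).
\end{equation*}
Test $b(S)$ with a point of $D_l\cap S$, and average over $l$ with the weights $\lambda_l/W$. We obtain
\begin{equation*}
b(S)\leq16\sum_{j\geq1}2^{-j}m_j(S)+2\sum_{k\in\K(S)}\lambda_k\frac{\ell_k}{r_S}.
\end{equation*}
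Sum this over $S=S_Q$. The first term is controlled by (\ref{mj}). In the second, each $k$ contributes at most $C\lambda_k$, by a geometric series over the side lengths.
\end{proof}

\section{The $L^1$-problem}
Since $\MM F\leq M(|F|)$, the function $\MM F$ is locally integrable whenever $|F|\log(e+|F|)$ is integrable. This cannot be improved, even for centered balls.

\begin{theorem}\label{orlicz}
Let $n\geq1$, and let $\Psi:[0,\infty)\to[0,\infty)$ be increasing, with $\Psi(0)=0$ and $\Psi(t)=o(t\log t)$ as $t\to\infty$. There is a compactly supported $f\in W^{1,1}(\rn)$ such that $\int\Psi(|Df|)<\infty$ and $\MM_0(Df)\notin L^1_{loc}(\rn)$.
\end{theorem}
\begin{proof}
Let $\delta=1/(20n)$. Starting from $[0,1]$, replace each interval of length $L$ by the two intervals of length $\delta L$ at its ends. Fix $J\geq1$ and put $T=(2\delta)^{-J}$. Let $g(0)=0$, with $g'=T$ on the intervals of generation $J$ and $g'=0$ elsewhere. Then $g'$ has integral $2^{-j}$ over each interval of generation $j\leq J$. Let $f_J(y)=\eta(y)g(y_1)$, where $\eta$ is a fixed cutoff function which equals $1$ on $B(0,3\sqrt n)$. Then $\norm{Df_J}_1\leq C$ and, as $J\to\infty$,
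\begin{equation*}
\int\Psi(|Df_J|)\leq C\Psi(C)+C\,\frac{\Psi(T+C)}{T}=o(J).
\end{equation*}

Let $I=[a,a+L]$ be an interval of generation $j<J$. Let $x\in[0,1]^n$ satisfy $a+0.6L\leq x_1\leq a+0.7L$. For $r\leq\sqrt nL$,
\begin{equation*}
\Phi(r):=\int_{B(x,r)}Df_J\cdot(y-x)\,dy=\omega_{n-1}\int_{-r}^rt\,(r^2-t^2)^{\frac{n-1}2}g'(x_1+t)\,dt .
\end{equation*}
The other intervals of generation $j$ are at distance at least $18nL$ from $I$, so only the two children of $I$ contribute. On the right child $t\in[0.25L,0.4L]$, and on the left child $-t\in[0.55L,0.7L]$. Thus $\Phi(L/2)>0$. For $r=\sqrt nL$ the function $t(r^2-t^2)^{(n-1)/2}$ is strictly increasing on $[0,L]$, and the children carry equal masses. Thus $\Phi(\sqrt nL)<0$.

It follows that $B(x,r)$ is admissible for some $r\in(L/2,\sqrt nL)$. In this ball $Df_J=g'(y_1)e_1$ with $g'\geq0$, so the right child alone gives $\MM_0(Df_J)(x)\geq c\,2^{-j}/L$. These sets of points $x$ are disjoint for different $I$, and each has measure $L/10$. Summing over $I$ and $j$, we get
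\begin{equation*}
\int_{[0,1]^n}\MM_0(Df_J)\geq cJ .
\end{equation*}
Only balls contained in $B(0,3\sqrt n)$ were used.

Finally, let $f=\sum_i\rho_if_{J_i}((\cdot-w_i)/\rho_i)$ with $\rho_i^n=1/J_i$. If $J_i$ grows fast enough, we can choose $w_i$ so that the corresponding copies of $\operatorname{supp}\eta$ are disjoint and lie in a bounded set. We can also arrange that the $i$th term contributes at most $2^{-i}$ to $\norm{f}_{W^{1,1}}$ and to $\int\Psi(|Df|)$. Each term contributes at least $c$ to the integral of $\MM_0(Df)$.
\end{proof}

In this example $x$ lies inside the ball. Let $\MM_\partial F(x)$ denote the supremum of $|\fint_BF|$ over the admissible balls with $x\in\partial B$. On the line, this operator behaves quite differently.

\begin{theorem}\label{line}
If $n=1$, then $\norm{\MM_\partial F}_1\leq C\norm{F}_1$ for all $F\in L^1(\re)$.
\end{theorem}
\begin{proof}
Let $f'=F$. By reflection it suffices to treat intervals $I=[x,b]$. Write $f_I$ for the average of $f$ over $I$. By Lemma \ref{basic}(1), whose proof applies to absolutely continuous $f$, condition (\ref{cond}) means that $f(b)=f_I$. Then $\fint_IF=(f_I-f(x))/|I|$.

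For $\lambda\in\re$, let $\mathcal J_\lambda$ be the family of bounded components of $\{f\neq\lambda\}$. By Banach's indicatrix formula,
\begin{equation*}
\int_\re\#\mathcal J_\lambda\,d\lambda\leq\int_\re\#f^{-1}(\lambda)\,d\lambda=\norm{F}_1 .
\end{equation*}
For a dyadic interval $Q=[q,q+\ell)$, let $Q^*=[q,q+5\ell]$ and
\begin{equation*}
W_Q=\int_\re\sum_{J\in\mathcal J_\lambda,\ J\subset Q^*}|J|\,d\lambda .
\end{equation*}
A given $J$ lies in at most five intervals $Q^*$ of each size, and only if $\ell\geq|J|/5$. Therefore $\sum_QW_Q/\ell(Q)\leq50\norm{F}_1$.

Let $E_Q$ be the set of $x\in Q$ which have an admissible $I=[x,b]$ with $2\ell\leq|I|<4\ell$. Such an $I$ lies in $Q^*$. If $f(x)\leq f_I$, then for $\lambda>f_I$ both endpoints of $I$ belong to $\{f<\lambda\}$. So $I\cap\{f>\lambda\}$ is a union of members of $\mathcal J_\lambda$, and
\begin{equation*}
\int_I|f-f_I|=2\int_{f_I}^\infty|I\cap\{f>\lambda\}|\,d\lambda\leq2W_Q .
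\end{equation*}
If $f(x)\geq f_I$, the same bound follows from the levels $\lambda<f_I$.

Let $\mu$ be the average of $f$ over $[q+\ell,q+2\ell]$, which is contained in $I$. Then $|f_I-\mu|\leq2W_Q/\ell$, and hence $\int_x^{q+\ell}|f-\mu|\leq4W_Q$. Letting $x$ tend to $\inf E_Q$ gives $\int_{E_Q}|f-\mu|\leq4W_Q$. The supremum of $|\fint_IF|$ over the intervals $I$ under consideration is at most $(|f(x)-\mu|+2W_Q/\ell)/(2\ell)$. Its integral over $E_Q$ is therefore at most $3W_Q/\ell$. Summing over $Q$ completes the proof.
\end{proof}

\section{The $H^1$-problem}
We prove the upper and the lower bound separately.

\begin{lemma}\label{up}
If $0\leq\theta<1$ and $F\in H^1$ is a gradient field, then $\norm{\MM_\theta F}_1\leq C(1-\theta)^{-1}\norm{F}_{H^1}$.
\end{lemma}
\begin{proof}
Write $F=\sum\lambda_ka_k$, where $a_k$ is an atom associated with $D_k=\bar B(y_k,\ell_k)$. The atoms need not be gradients. Put
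\begin{equation*}
h_k(x)=\frac{\ell_k}{(\ell_k+|x-y_k|)^{n+1}},
\end{equation*}
so that $\norm{h_k}_1\leq C$. Let $B=B(z,r)$ be admissible for $x$, with $|x-z|\leq\theta r$. Let $S=\partial B$, and let $Q\ni x$ be the dyadic cube with $\ell(Q)\leq r<2\ell(Q)$. For $p\in S$, Lemma \ref{basic}(2) gives
\begin{equation*}
\bigg|\fint_BF\bigg|=\sum_k\lambda_kI_k,\qquad I_k=\fint_Ba_k(y)\cdot T(y-p)\,dy .
\end{equation*}
Only the balls $D_k$ which meet $B$ contribute, and they are of three kinds.

If $\ell_k>r$, then $|x-y_k|\leq3\ell_k$, and
\begin{equation*}
|I_k|\leq2r\norm{T}|D_k|^{-1}\leq C(1-\theta)^{-1}h_k(x).
\end{equation*}
If $\ell_k\leq r$ and $D_k\subset B$, then $|x-y_k|\leq2r$. Since $\int a_k=0$, we may replace $p$ by $y_k$ in $I_k$, and
\begin{equation*}
|I_k|\leq\norm{T}\ell_k|B|^{-1}\leq C(1-\theta)^{-1}h_k(x).
\end{equation*}
In the remaining case $k\in\K(S)$, and $|I_k|\leq\norm{T}(|y_k-p|+\ell_k)|B|^{-1}$.

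Take the infimum over $p\in S$ and then the supremum over $B$. This yields
\begin{equation*}
\MM_\theta F(x)\leq\frac{C}{1-\theta}\bigg(\sum_k\lambda_kh_k(x)+\sum_Qb_Q\frac{\chi_Q(x)}{|Q|}\bigg).
\end{equation*}
The claim follows by integration and Proposition \ref{carleson}.
\end{proof}

For the lower bound we place many small bumps on a Cantor set in a hyperplane. The scales decrease so fast that a sphere tangent to the hyperplane cuts all the bumps of one cluster at once. In this way the same bumps are used at every scale.

\begin{lemma}\label{low}
There is $C_1=C_1(n)$ such that for every integer $k>C_1$ there is a compactly supported Lipschitz function $f\geq0$, $f\not\equiv0$, with
\begin{equation*}
\norm{\MM_{1-1/k}(Df)}_1\geq c\log(k/C_1)\,\norm{Df}_{H^1}.
\end{equation*}
This holds even if only balls inside a suitable bounded set are used.
\end{lemma}
\begin{proof}
Let $J=k^n$, and let $A$ be large in terms of $k$ and $n$. Put $r_J=A$ and $r_j=r_{j+1}^3$ for $0\leq j<J$. Let $\pi$ be the orthogonal projection onto the hyperplane $\{y_n=0\}$.

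We define a tree of points in this hyperplane. Generation $P_0$ consists of the origin. For $j<J$, the children of $p\in P_j$ are the points
\begin{equation*}
p+\frac{r_j}k(i,0),\qquad i\in\{0,\dots,k-1\}^{n-1},
\end{equation*}
and they form $P_{j+1}$. Points of different generations count as different nodes; for $n=1$ every node has one child. A node $p\in P_j$ has $N_j=k^{(n-1)(J-j)}$ descendants in $P_J$. All its descendants lie within $2\sqrt n\,r_j$ of $p$. Distinct nodes of $P_{j+1}$ are at distance at least $r_j/(2k)$.

Let $\phi(y)=(1-|y|)_+$. For $p\in P_J$, put $f_p=\phi(\cdot-p)$. For $p\in P_j$ with $j<J$, put
\begin{equation*}
\psi_p(y)=\frac{N_{j+1}}k\,r_j^{1-n}\phi\Big(\frac{y-p-2r_je_n}{r_j}\Big),\qquad f_p=\psi_p+\sum_{q\text{ child of }p}f_q .
\end{equation*}
Let $f=f_p$ for the root $p$. For $p\in P_j$, the support of $f_p$ lies in the set $\{|\pi y-p|\leq3\sqrt n\,r_j,\ y_n\leq3r_j\}$. The field $D\psi_p$ is $\omega_nN_{j+1}/k$ times an atom, and $D\phi$ is $\omega_n$ times an atom. By the choice of $J$,
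\begin{equation}\label{total}
\sum_{j<J}\sum_{p\in P_j}\frac{N_{j+1}}k=JN_0k^{-n}=N_0 .
\end{equation}
Hence $\norm{Df}_{H^1}\leq2\omega_nN_0$.

Fix $j<J$ and $p\in P_j$. Let $x$ belong to
\begin{equation*}
\Omega_p=p+[0,r_j)^{n-1}\times[C_1r_j/k,\,r_j],
\end{equation*}
and write $h=x_n$. Choose a child $q$ of $p$ with $|\pi x-q|\leq\sqrt n\,r_j/k$. Put $R=10nr_j$ and
\begin{equation*}
B_t=B(q+(R+t)e_n,R),\qquad0\leq t\leq1 .
\end{equation*}
The distance from $x$ to the center of $B_t$ is at most $R+1-h+\sqrt n\,r_j/k$. This is at most $(1-1/k)R$ if $C_1\geq12n$. We will find an admissible ball among the $B_t$.

A point $y$ lies in $B_t$ exactly when $|\pi y-q|^2<(y_n-t)(2R-y_n+t)$. For large $A$ this gives the following picture.
\begin{itemize}
\item The bumps $\psi$ of generations before $j$ lie above $\bar B_t$. For $\tilde p\in P_j$ other than $p$, the support of $f_{\tilde p}$ is at horizontal distance more than $R$ from $q$. For a child $\tilde q\neq q$ of $p$, on the support of $f_{\tilde q}$ we have $|\pi y-q|^2\geq r_j^2/(4k^2)>2Ry_n$. Therefore $f=\psi_p+f_q$ on $\bar B_t$.
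\item On the support of $\psi_p$ we have $|\pi y-q|^2\leq4nr_j^2$ and $r_j/2\leq y_n-t\leq3r_j$. So this support lies in $B_t$.
\item On the support of $f_q$ we have $|\pi y-q|^2\leq9nr_{j+1}^2\leq R/A$. The bumps $\psi$ occurring in $f_q$ have $A\leq y_n\leq3r_{j+1}$, so they too lie in $B_t$.
\end{itemize}
Thus only the $N_{j+1}$ unit bumps of $f_q$ can be non-zero on $\partial B_t$. They vanish on $\partial B_1$. Over their supports, the lower half of $\partial B_0$ has height at most $1/A$. Hence
\begin{equation}\label{trace}
\int_{\partial B_1}f\,d\ha=0,\qquad\int_{\partial B_0}f\,d\ha\geq cN_{j+1}.
\end{equation}
At a point $y\in\partial B_t$ with $f(y)\neq0$ we have $|y_n|\leq1$ and $|\nu+e_n|=|y-q-te_n|/R\leq1/A$. Since $|y-x|\leq2R$ and $h\geq r_j/k$, for large $A$ such points satisfy
\begin{equation}\label{weight}
h/2\leq\nu\cdot(y-x)\leq2h,\qquad-\nu\cdot e_n\geq1/2 .
\end{equation}
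Finally, let $m=\int\psi_p=\norm{\phi}_1N_{j+1}r_j/k$. For large $A$ we have $\int f_q\leq\norm{\phi}_1N_{j+1}(1+Jr_{j+1})\leq m$. Therefore
\begin{equation}\label{mass}
m\leq\int_{B_t}f\leq2m .
\end{equation}

Consider the continuous function $\Phi(t)=\int_{B_t}Df\cdot(y-x)\,dy$. By Lemma \ref{basic}(1) and (\ref{trace})--(\ref{mass}), we have $\Phi(1)<0$ and $\Phi(0)\geq chN_{j+1}-2nm$. The latter is positive if $C_1$ is large enough in terms of $n$. So some $B_t$ is admissible for $x$. For this ball, the same formulas give $2h\int_{\partial B_t}f\,d\ha\geq m$, and then
\begin{equation*}
\bigg|\int_{B_t}Df\bigg|\geq\frac12\int_{\partial B_t}f\,d\ha\geq\frac m{4h}.
\end{equation*}
We conclude that
\begin{equation*}
\int_{\Omega_p}\MM_{1-1/k}(Df)\geq\frac{cm}{r_j}\int_{C_1r_j/k}^{r_j}\frac{dh}h\geq c\,\frac{N_{j+1}}k\log(k/C_1).
\end{equation*}
The sets $\Omega_p$ are pairwise disjoint, because they are separated horizontally within one generation and vertically between generations. Summing with the help of (\ref{total}) proves the lemma.
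\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $n\geq1$ and $0\leq\theta<1$. Every gradient field $F\in H^1$ satisfies
\begin{equation*}
\norm{\MM_\theta F}_1\leq\frac{C_n}{1-\theta}\norm{F}_{H^1}.
\end{equation*}
For $\theta$ close to $1$, the best constant in this inequality is at least $c_n\log\frac1{1-\theta}$. Moreover, there is a compactly supported $f\in W^{1,1}(\rn)$ with $f\geq0$ such that $Df\in H^1$ and $\MM(Df)\notin L^1(\rn)$.
\end{theorem}
\begin{proof}
The inequality is Lemma \ref{up}. The lower bound follows from Lemma \ref{low} with $k=\lfloor1/(1-\theta)\rfloor$.

For the last claim, Lemma \ref{low} gives functions $f_i\geq0$ with $\norm{Df_i}_{H^1}\leq2^{-i}$ and $\norm{\MM(Df_i)}_1\geq1$, where only balls inside a bounded set $U_i\supset\operatorname{supp}f_i$ are used. Both quantities are unchanged if $f_i$ is translated or replaced by $\rho^{1-n}f_i(\cdot/\rho)$. So we may assume that the sets $U_i$ are disjoint and lie in the unit ball. Then $f=\sum f_i$ belongs to $W^{1,1}(\rn)$ by the Poincar\'e inequality, and $Df\in H^1$. Since $f=f_i$ on $U_i$, the integral of $\MM(Df)$ over each $U_i$ is at least $1$.
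\end{proof}

\end{document}
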